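\documentclass{siamltex}
\usepackage{amsmath,amssymb}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\mM}{\mathfrak{M}}
\newcommand{\bx}{{\bf x}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\op}{{\rm op}}
\renewcommand{\hat}{\widehat}

\begin{document}

\title{Equipartition of electromagnetic waves in random waveguides: a sharp criterion and the rate for moments of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider electromagnetic waves in a perfectly conducting rectangular waveguide with a weakly random dielectric, in the diffusion limit derived by Alonso and Borcea. Their theorem on the equipartition regime has a positivity hypothesis that fails whenever a transverse magnetic mode propagates. We replace it by a necessary and sufficient condition. At nonresonant frequencies, the same condition makes the whole propagator converge, up to a phase, to the Haar distribution. Our main result gives the rate of convergence in large waveguides with a statistically homogeneous medium, under a mild condition on the modes near cutoff. The rate for the irreducible moments of order $2n$ tends to $n$ times the spectral gap of a polarized radiative transfer operator. Once the cross-section exceeds a size that does not depend on $n$, the gap of the full diffusion is exactly that of the second moments. For wavenumber $k$ and long correlation length $\ell$, the equipartition distance exceeds the largest scattering mean free path by a factor of order $(k\ell)^2$.
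\end{abstract}

\begin{keywords}
Random waveguides, Maxwell's equations, equipartition, spectral gap, subelliptic estimates.
\end{keywords}

\begin{AMS}
35Q61, 35R60, 60B15, 60J60
\end{AMS}

\section{Introduction}
This paper concerns the long range statistics of electromagnetic waves in a waveguide with weak random imperfections. For sound waves the theory goes back to \cite{KP}. The mode powers converge to a diffusion which becomes uniformly distributed when the graph of coupled modes is connected; see \cite[Chapter 20]{FGPS} and \cite{ABG}, and \cite{G} for the different behavior of open waveguides. Alonso and Borcea \cite{AB} derived the diffusion limit for Maxwell's equations in a rectangular waveguide. There, the transverse electric (TE) and transverse magnetic (TM) modes come in pairs with equal wavenumbers, so the mode powers are matrices.

Theorem 7.3 and Corollary 7.4 in \cite{AB} say that the mean power matrices forget the source if every mode transfers a positive definite power matrix to every other mode. The limit is displayed numerically, and the equipartition distance is found in two examples to be about ten times the scattering mean free paths, much as for sound waves \cite{BGT}. However, the TE modes $(1,0)$ and $(0,1)$ have orthogonal electric fields at every point, so they are never coupled directly. Both propagate whenever a TM mode does, and the hypothesis then fails for every medium.

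We address the following questions. Exactly when does equipartition occur? Do the higher moments of the field equilibrate as well? Can they be slower than the mean powers? What is the equipartition distance when there are many modes? Theorem \ref{thm:1} answers the first two. Theorem \ref{thm:2}, our main result, answers the last two in large waveguides.

The third question is a relative of Aldous' spectral gap conjecture, proved in \cite{CLR}. The closest earlier result is due to Kim and Sau \cite{KS}, who show that the Brownian energy process with site weights at least one has the gap of a single random walk. This applies to the scalar mode powers of sound waves, but not to polarization or to the propagator. A reduction to quadratic observables for general exchange models of scalar energies is proved in \cite{CQS}. On the unitary group, Alon and Puder \cite{AP} conjecture a similar reduction for walks that resample coordinate subgroups, and prove it in the mean field and codimension one cases. Banchi, Burgarth and Kastoryano \cite{BBK} show that the moments of randomly driven controllable systems converge to the Haar moments. They find a gap independent of the order in a solvable model, as well as examples where it is not. None of these results covers our diffusion, which has matrix valued, degenerate coupling and no permutation symmetry. One-way radiative transfer equations like the one that appears in our limit were derived for open media by Borcea and Garnier \cite{BG1,BG2}.

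The proof of Theorem \ref{thm:2} treats moments of fixed order by a dilute gas approximation, in the spirit of the mean field analysis of random circuits in \cite{BV}. That approximation is not uniform in the order. The main new ingredient is a subelliptic estimate with constants independent of the number of modes, obtained by carrying out Kohn's commutator argument \cite{Kohn} with random matrices in place of vector fields.

Sections \ref{sect:setup} and \ref{sect:diff} describe the modes and the limit diffusion. The criterion for equipartition is in section \ref{sect:equip} and the rates are in section \ref{sect:rate}. Section \ref{sect:summary} is a summary, and three appendices contain supporting calculations.

\section{Setup}
\label{sect:setup}
The waveguide has cross-section $\Omega=(0,L_1)\times(0,L_2)$, range coordinate $z$ and perfectly conducting walls. Its permittivity is $\varepsilon_o[1+\epsilon\nu(\bx,z)]$ with $\epsilon\ll1$, and $k$ is the wavenumber of the unperturbed medium. We write $\|\cdot\|$ for Euclidean and Hilbert--Schmidt norms, $\|\cdot\|_\op$ for the operator norm, and a star for the adjoint.

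\subsection{The waveguide modes}
The propagating modes are indexed by the nonzero pairs $j=(j_1,j_2)$ of nonnegative integers with
\[
\lambda_j=(\pi j_1/L_1)^2+(\pi j_2/L_2)^2<k^2 .
\]
As in \cite{AB}, no mode is exactly at cutoff, and the $\lambda_j$ are distinct and numbered $j=1,\dots,N$ in increasing order. Let
\[
\beta_j=\sqrt{k^2-\lambda_j},\qquad \mu_j=\frac{\beta_j}{k},\qquad
\theta_j=\Big(\frac{\pi j_1}{kL_1},\frac{\pi j_2}{kL_2},\mu_j\Big).
\]
The direction $\theta_j$ lies in the closed positive octant $\OO$ of the unit sphere. For a unit vector $\theta$ we denote by $\mu(\theta)$ its third component, and by $\theta^\perp\subset\CC^3$ the range of $\Pi_\theta=I-\theta\theta^T$.

We represent the amplitudes with index $j$ by a polarization vector in
\[
\cH_j=\theta_j^\perp\ \text{ if } j_1j_2\ne0,\qquad
\cH_j=\CC e_1\ \text{ if } j_1=0,\qquad
\cH_j=\CC e_2\ \text{ if } j_2=0 ,
\]
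where $e_1,e_2,e_3$ are the coordinate vectors. The TE and TM basis is given in appendix \ref{ap:1}. The mode profiles are described by
\[
D_j(\bx)=\Big(\frac{2\mM_j}{|\Omega|}\Big)^{1/2}
{\rm diag}(\cos y_1\sin y_2,\ \sin y_1\cos y_2,\ \sin y_1\sin y_2),
\]
with $y_i=\pi j_ix_i/L_i$ and $\mM_j=\dim\cH_j$. Let $\Pi_j$ be the orthogonal projection of $\CC^3$ on $\cH_j$. The vector of all amplitudes lies in $\cH=\bigoplus_j\cH_j$, of dimension $M=\sum_j\mM_j\ge2$. The blocks of an operator $T$ on $\cH$ are viewed as $3\times3$ matrices $T_{jl}=\Pi_jT_{jl}\Pi_l$. The first mode is $(1,0)$ or $(0,1)$, so $\mM_1=1$.

We call the waveguide \emph{nonresonant} if the differences $\beta_j-\beta_l$, $j\ne l$, are distinct. When $L_1^2/L_2^2$ is irrational this excludes only a discrete set of $k$, or equivalently of dilations of $\Omega$. Indeed, the algebraic functions $\sqrt{k^2-\lambda_j}$ have different branch points and are linearly independent.

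\subsection{Model of the fluctuations}
We keep the hypotheses of \cite[section 4.1]{AB}: the process $\nu$ is centered, smooth and bounded, and stationary and mixing in $z$. We call the medium \emph{homogeneous} if $\nu$ is the restriction of a stationary field on $\mathbb{R}^3$ whose covariance $\cR$ is integrable, is even in each coordinate, and satisfies $\hat\cR(0)>0$. Here
\[
\hat\cR(\kappa)=\int_{\mathbb{R}^3}\cR(x)e^{-i\kappa\cdot x}dx
\]
is the power spectral density. It is continuous and nonnegative, and its support may be an arbitrarily small neighborhood of the origin.

\section{The diffusion limit}
\label{sect:diff}
Our starting point is the limit $\epsilon\to0$ of the amplitudes at range $Z/\epsilon^2$, in the forward scattering approximation. It is a linear, energy conserving diffusion \cite[Lemmas 6.1 and 7.1]{AB}. Appendix \ref{ap:1} rewrites it as ${\bf A}(Z)=U(Z){\bf A}_o$, where the unitary propagator solves the Stratonovich equation
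\begin{equation}
dU=iKU\,dZ+i\,dW(Z)\circ U,\qquad U(0)=I. \label{eq:sde}
\end{equation}
The matrix $K$ is Hermitian and block diagonal. It includes the effect of the evanescent modes, and we never use its value: all our results hold for (\ref{eq:sde}) with any such $K$.

The process $W(Z)$ is a Brownian motion in the Hermitian matrices, and we write $W=W(1)$. For $T\in\Hom(\cH_l,\cH_j)$, let $F_T(\bx)=1_\Omega(\bx)\tr[T^\star D_j(\bx)D_l(\bx)]$. Then
\begin{equation}
\EE|\tr(T^\star W_{jl})|^2=\frac{k^2}{4\mu_j\mu_l}\iiint
\EE[\nu(\bx,z)\nu(\bx',0)]\,F_T(\bx)\overline{F_T(\bx')}\,
e^{i(\beta_l-\beta_j)z}\,d\bx\,d\bx'dz . \label{eq:cov}
\end{equation}
In a nonresonant waveguide the blocks $W_{jl}$, $j<l$, are circular complex Gaussian, and independent of each other and of the block diagonal part of $W$.

\subsection{The mean powers}
The diagonal blocks $P_j(Z)$ of $\EE[{\bf A}(Z){\bf A}(Z)^\star]$ form a block diagonal matrix $P(Z)$. By It\^o's formula,
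\begin{equation}
\partial_ZP=\Upsilon(P)=i[K,P]-\tfrac12\EE\,[W,[W,P]] . \label{eq:ups}
\end{equation}
This is the operator $\Upsilon$ of \cite{AB}. The scattering mean free path $\cS_j$ is the reciprocal of the least eigenvalue of $(\EE W^2)_{jj}$.

\subsection{The moments of higher order}
\label{sect:rep}
Let $PU(\cH)$ be the unitary group modulo the scalars. For a unitary representation $\pi$ of this group and a centered random Hermitian matrix $X$, set
\[
\hat X=-i\,d\pi(iX),\qquad \cE_X(f)=\tfrac12\EE\|\hat Xf\|^2 .
\]
Then $f(Z)=\EE[\pi(U(Z))]f$ solves $\partial_Zf=(i\hat K-\frac12\EE\hat W^2)f$, so that
\begin{equation}
\partial_Z\|f(Z)\|^2=-2\cE_W(f(Z)). \label{eq:decay}
\end{equation}

The irreducible representations are labeled by highest weights, which are integer vectors $p_1\ge\dots\ge p_M$ with zero sum \cite{GW}. We call $n=\frac12\sum|p_i|$ the \emph{level}. The moments of order $2n$ of the propagator are the entries of $\EE[U^{\otimes n}\otimes\overline U^{\otimes n}]$, and $\cH^{\otimes n}\otimes\overline\cH^{\otimes n}$ contains only levels at most $n$. Each representation of level $n$ occurs in the \emph{traceless} tensors, those annihilated by all contractions of a factor $\cH$ with a factor $\overline\cH$. Indeed, the highest weight vectors for the positive and negative parts of $p$ involve disjoint sets of basis vectors, so their product is traceless. Define
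\[
\gamma_n=\min\{\cE_W(f):\ \|f\|=1,\ f \text{ in an irreducible representation of level } n\}.
\]
By (\ref{eq:decay}), this is the largest constant with $\|\EE\pi(U(Z))\|_\op\le e^{-\gamma_nZ}$ for all $Z\ge0$ and all $\pi$ of level $n$. By the Peter--Weyl theorem, $\inf_{n\ge1}\gamma_n$ is the spectral gap of the diffusion on $PU(\cH)$, in the usual sense of its Poincar\'e inequality.

Level one consists of the matrices $P$ of zero trace, with $\hat XP=[X,P]$, and governs the second moments. Restricting the minimum to block diagonal $P$ gives the gap $\gamma_P\ge\gamma_1$ of the mean powers. The nonzero eigenvalues of $\Upsilon$ have real part at most $-\gamma_P$. Hence the equipartition distance defined by these eigenvalues in \cite{AB} is at most $1/\gamma_P$, with equality when $\gamma_P>0$ and the blocks of $K$ are scalar.

Let $G_o$ be the Gaussian unitary ensemble, with $\EE[\tr(TG_o)]^2=\|T\|^2/M$ for Hermitian $T$. In an irreducible representation $M\,\EE\hat G_o^2$ is the Casimir operator, so $\EE\hat G_o^2$ is the scalar
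\[
\Lambda^2=\frac1M\Big[\sum_ip_i^2+\frac12\sum_{i,i'}|p_i-p_{i'}|\Big].
\]
Since $M|p_i|\le\sum_{i'}|p_i-p_{i'}|\le M|p_i|+2n$, we have
\begin{equation}
n\le\Lambda^2\le2n+2n^2/M,\qquad\text{and}\quad \Lambda^2=2\ \text{ at level one}. \label{eq:cas}
\end{equation}

We write $X\preceq Y$ if $\EE[\tr(TX)]^2\le\EE[\tr(TY)]^2$ for all Hermitian $T$. This implies $\cE_X\le\cE_Y$. If both are Gaussian, then $Y$ is distributed as $X$ plus an independent centered matrix, and $\EE\|X\|_\op^4\le\EE\|Y\|_\op^4$ by Jensen's inequality. We also use that $\EE\|G_o\|_\op^4$ is bounded uniformly in $M$ \cite[section 2.3]{Tao}.

\section{The equipartition regime}
\label{sect:equip}
Let $\cV_{jl}\subset\Hom(\cH_l,\cH_j)$ be the complex span of the support of $W_{jl}$. Let $\mathcal D$ be the complex span of $K$ and of the support of the block diagonal part of $W$. We call the coupling \emph{irreducible} if $0$ and $\cH$ are the only subspaces $F=\bigoplus_jF_j$, $F_j\subset\cH_j$, that are invariant under $\mathcal D$ and under all $\cV_{jl}$ with $j\ne l$.

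\begin{theorem}
\label{thm:1}
For any medium, the following are equivalent:\\
(i) The kernel of $\Upsilon$ is one dimensional.\\
(ii) The coupling is irreducible.\\
(iii) For every ${\bf A}_o$ and $j$, $P_j(Z)\to\|{\bf A}_o\|^2\Pi_j/M$ as $Z\to\infty$.\\
In a nonresonant waveguide they are also equivalent to:\\
(iv) The law of $U(Z)$ in $PU(\cH)$ converges to Haar measure, exponentially fast in total variation.
\end{theorem}

\begin{corollary}
\label{cor:1}
In a homogeneous medium, join $j\ne l$ by an edge if $\hat\cR(\cdot,\cdot,\beta_j-\beta_l)$ is not identically zero, unless one index has the form $(a,0)$ and the other the form $(0,b)$. Equipartition holds if and only if this graph is connected.
\end{corollary}

\medskip\noindent\textbf{Discussion.} If $\hat\cR$ is positive, as for the Gaussian covariance used in \cite{AB}, the graph is connected as soon as one TM mode propagates. Statement (iv) says that the amplitude vector becomes uniform on its sphere, up to a common phase. The normalized powers of the $M$ modes are then uniform on the simplex, and the polarization of each TE--TM pair is uniform on the Poincar\'e sphere. The link between (i) and (ii) is familiar for quantum dynamical semigroups \cite{Fr}. The passage to (iv) uses the simplicity of the first mode.

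\medskip\noindent\textbf{Proof of Theorem \ref{thm:1}:}
The operator $\Upsilon$ depends on $W$ only through the covariances (\ref{eq:cov}). To prove the equivalence of (i)--(iii) we may thus make the blocks independent, as in the nonresonant case.

\textit{(i) implies (ii).} We have $\cV_{jl}^\star=\cV_{lj}$ and $\mathcal D^\star=\mathcal D$. The orthogonal projection on an invariant $F$ therefore commutes with $K$ and $W$. It lies in the kernel, as does $I$, so it equals $0$ or $I$.

\textit{(ii) implies (iv).} Let $\mathfrak g$ be the smallest complex Lie algebra that contains the support of $W$ and is stable under commutation with $K$. By independence and circularity, it contains each $\cV_{jl}$, $j\ne l$, and is stable under commutation with $\mathcal D$. Let the unit vector $e$ span $\cH_1$, and set
\[
F_1=\cH_1,\qquad F_j=\{v\in\cH_j:\ ve^\star\in\mathfrak g\},\quad j>1 .
\]
For $j>1$ we have $\cV_{j1}F_1\subset F_j$ and $\cV_{1j}F_j\subset F_1$. If $j,l>1$ are distinct, $v\in F_j$, $V\in\cV_{lj}$ and $B\in\mathcal D$, then
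\[
[V,ve^\star]=(Vv)e^\star,\qquad [B,ve^\star]=\big(Bv-(e^\star Be)v\big)e^\star .
\]
Thus $F$ is invariant, and $F=\cH$. The algebra $\mathfrak g$ is closed under adjoints, so it contains $ve^\star$ and $ev^\star$ for all $v\perp e$. These generate all matrices of zero trace.

The noise fields of (\ref{eq:sde}) and their iterated brackets with each other and with the drift therefore span the tangent space of $PU(\cH)$. By H\"ormander's theorem \cite{H}, $U(1)$ has a smooth density. It is positive on a set $u\mathcal N$, where $\mathcal N$ is an open neighborhood of the identity invariant under conjugation. The density of $U(r)$ is then positive on $u^r\mathcal N^r$. For a large integer $r$ this is the whole group, which is compact and connected. The density is thus bounded below. Haar measure is invariant, so Doeblin's criterion gives (iv).

\textit{(iv) implies (iii), and (iii) implies (i).} The Haar average of $UPU^\star$ is $(\tr P)I/M$, which gives (iii). The initial states span the block diagonal matrices. So (iii) gives $e^{Z\Upsilon}P\to(\tr P)I/M$ for all of them, and the kernel is spanned by $I$. $\Box$

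\medskip\noindent\textbf{Proof of Corollary \ref{cor:1}:}
The right side of (\ref{eq:cov}) is a positive multiple of $\int\hat\cR(\xi,\beta_j-\beta_l)|\hat F_T(\xi)|^2d\xi$. Since $\hat F_T$ is entire, it vanishes exactly when $F_T=0$ or $\hat\cR(\cdot,\cdot,\beta_j-\beta_l)\equiv0$. In the second case $\cV_{jl}=0$. Otherwise $\cV_{jl}$ is spanned by the matrices $\Pi_jD_j(\bx)D_l(\bx)\Pi_l$, $\bx\in\Omega$, and these all vanish only for the excluded pairs. So the edges are the pairs with $\cV_{jl}\ne0$.

If $\mM_j=2$, the three entries of $D_j^2$ are linearly independent functions. Hence $\cV_{jj}$ contains the projections on $\Pi_je_1$ and $\Pi_je_2$. No component of $\theta_j$ vanishes, so these vectors are neither parallel nor orthogonal, and $\cV_{jj}$ has no invariant line. The invariant subspaces $F$ are thus the sums of the $\cH_j$ over unions of components of the graph. $\Box$

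\section{The equipartition distance in large waveguides}
\label{sect:rate}
We now fix $k$ and a homogeneous medium, and take a sequence of nonresonant waveguides with $\min(L_1,L_2)\to\infty$. Limits and the word ``large'' refer to this sequence. Positive constants $c,C$ may change from line to line, but do not depend on the waveguide or the representation.

For $\sigma\in\{\pm1\}^2$ define the wall reflections and the scattering kernels
\[
J_\sigma={\rm diag}(\sigma_1,\sigma_2,1),\qquad
\rho_\sigma(\theta,\theta')=\frac{k^4}{16\pi^2}\hat\cR\big(k(\theta-J_\sigma\theta')\big),\qquad \rho=\rho_{(1,1)} .
\]
A \emph{field} is a Hermitian matrix function $P(\theta)=\Pi_\theta P(\theta)\Pi_\theta$ on $\OO$, square integrable for the surface measure $d\theta$. The Dirichlet form of polarized one-way radiative transfer and its gap are
\begin{align*}
\cE_\infty(P)&=\frac12\sum_\sigma\iint\rho_\sigma(\theta,\theta')\,
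\|P(\theta)J_\sigma\Pi_{\theta'}-\Pi_\theta J_\sigma P(\theta')\|^2d\theta\,d\theta',\\
\gamma_\infty&=\inf\Big\{\cE_\infty(P):\ \int\mu\|P\|^2d\theta=1,\ \int\mu\tr P\,d\theta=0\Big\}.
\end{align*}
The coupling (\ref{eq:cov}) is singular at cutoff, and for the upper bounds we assume that
\begin{equation}
\frac1N\sum_{j=1}^N\mu_j^{-3/2}\quad\text{is bounded along the sequence.} \label{eq:cut}
\end{equation}

\begin{theorem}
\label{thm:2}
We have $\gamma_\infty>0$, and the rates $\gamma_n$ have the following properties:\\
(i) For each $n$, $\liminf\gamma_n\ge n\gamma_\infty$. There are $c,\alpha>0$, depending only on $k$ and $\cR$, such that in large waveguides $\gamma_n\ge cn^\alpha$ for all $n\ge1$.\\
(ii) Under (\ref{eq:cut}), $\gamma_P\to\gamma_\infty$ and $\gamma_n\to n\gamma_\infty$ for each $n$.\\
(iii) Under (\ref{eq:cut}), in large waveguides $\inf_{n\ge2}\gamma_n>\gamma_1$. The spectral gap on $PU(\cH)$ is then exactly $\gamma_1$, and
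\begin{equation}
\Big\|\EE\big[U(Z)^{\otimes n}\otimes\overline{U(Z)}^{\otimes n}\big]-\int u^{\otimes n}\otimes\overline u^{\otimes n}du\Big\|_\op\le e^{-\gamma_1Z} \label{eq:main}
\end{equation}
for all $n\ge1$ and $Z\ge0$, where $du$ is Haar measure. For no $n$ can $\gamma_1$ be replaced by a larger constant.
\end{theorem}

\begin{corollary}
\label{cor:2}
Let $\hat\cR(\kappa)=\ell^3q(\ell|\kappa|)$, with $\int_0^\infty s^3q(s)ds<\infty$, and assume (\ref{eq:cut}). There is a constant $C$ depending only on $q$ such that, for each fixed $k\ell\ge C$, in large waveguides
\[
\frac{\ell}{C}\le\frac1{\gamma_1}\le C\ell,\qquad
\frac{(k\ell)^2}{C}\le\frac{1/\gamma_1}{\max_j\cS_j}\le C(k\ell)^2 .
\]
\end{corollary}

\noindent\textbf{Discussion.} The theorem says that a single distance, $1/\gamma_1$, governs all statistics that are insensitive to the common phase, including the joint statistics of several sources. This distance has a finite limit, independent of the aspect ratio. The corollary is proved in appendix \ref{ap:3}. It gives the scaling law behind the separation of scales seen numerically in \cite{AB}.

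Condition (\ref{eq:cut}) holds for most sizes. If $\Omega$ is dilated by $t\in[1,2]$, a mode with cutoff at $t=t_j$ has $\mu_j^2=1-t_j^2/t^2\ge(t-t_j)/2$. The average over $t$ of the quantity in (\ref{eq:cut}) is therefore bounded, and it exceeds $b$ only on a set of $t$ of measure $O(1/b)$.

\subsection{The covariance of the coupling}
Let $h=\pi^2/(k^2|\Omega|)$. By Riemann sums, $h\sum_j\delta_{\theta_j}$ converges weakly to $\mu\,d\theta$, and $hM\to\pi/2$. Call a pair $(j,l)$ \emph{regular} if $j_1\ne l_1$, $j_2\ne l_2$ and $\max(\mM_j,\mM_l)=2$. For each $j$, all but $O(L_1+L_2)=o(N)$ indices $l$ have $\mM_l=2$ and form a regular pair with $j$.

\begin{lemma}
\label{lem:cov}
For all $j,l$ and $T\in\Hom(\cH_l,\cH_j)$, we have $\mu_j\mu_l\EE|\tr(T^\star W_{jl})|^2\le Ch\|T\|^2$. Uniformly over regular pairs,
\[
\mu_j\mu_l\,\EE|\tr(T^\star W_{jl})|^2=h\Big[\sum_\sigma\rho_\sigma(\theta_j,\theta_l)|\tr(T^\star J_\sigma)|^2+o(1)\|T\|^2\Big].
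\]
\end{lemma}

\begin{proof}
The bound follows from (\ref{eq:cov}), because $|F_T|\le C\|T\|/|\Omega|$ and $\cR$ is integrable. If $\mM_j=\mM_l=2$, the product formulas for sines and cosines give
\[
D_jD_l=\frac1{|\Omega|}\sum_\sigma\sigma_1\sigma_2J_\sigma\chi_\sigma,\qquad
\chi_\sigma(\bx)=\prod_{i=1}^2\cos\frac{\pi(j_i-\sigma_il_i)x_i}{L_i}.
\]
Substitute this in (\ref{eq:cov}) and extend the $\bx'$ integral to $\mathbb{R}^2$. The error in the triple integral is at most
\[
\frac{C\|T\|^2}{|\Omega|^2}\int_\Omega d\bx\int_{\mathbb{R}^2\setminus\Omega}d\bx'\int dz\,|\cR(\bx-\bx',z)|=o(h)\|T\|^2 .
\]
Since $\cR$ is even in each variable, the integral over $\bx'$ and $z$ now multiplies $\chi_\sigma$ by $\hat\cR(k(\theta_j-J_\sigma\theta_l))$. For a regular pair the $\chi_\sigma$ are orthogonal in $L^2(\Omega)$, with squared norm $|\Omega|/4$, and the formula follows.

If $j_1=0$, then $\chi_\sigma$ and $\sigma_1\sigma_2\tr(T^\star J_\sigma)$ do not depend on $\sigma_1$. The terms merge in pairs, which doubles the result, and the normalization of $D_j$ halves it. The other cases are the same.
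\end{proof}

For $0\le\delta\le1$ let $\mu_j^\delta=\max(\mu_j,\delta)$, and define the truncated coupling
\[
X^\delta_{jj}=0,\qquad X^\delta_{jl}=\Big(\frac{\mu_j\mu_l}{\mu_j^\delta\mu_l^\delta}\Big)^{1/2}W_{jl},\quad j\ne l .
\]
By the independence of the blocks, $X^\delta\preceq W$.

\subsection{The limit of the mean powers}
Expanding the square gives
\[
\cE_\infty(P)=\int\tr(\Sigma P^2)\,d\theta-\mathcal I(P\,d\theta),
\]
where, for a measure $m$ on $\OO$,
\begin{align*}
\Sigma(\theta)&=\sum_\sigma\int\rho_\sigma(\theta,\theta')\,\Pi_\theta J_\sigma\Pi_{\theta'}J_\sigma\Pi_\theta\,d\theta',\\
\mathcal I(P\,dm)&=\sum_\sigma\iint\rho_\sigma(\theta,\theta')\tr[P(\theta)J_\sigma P(\theta')J_\sigma]\,dm(\theta)\,dm(\theta').
\end{align*}
A \emph{chain} from $\theta$ to $\theta'$ is a sequence $\theta=\eta_0,\eta_1,\dots,\eta_r=\theta'$ in $\OO$, with $r\ge2$ and all $\rho(\eta_{i-1},\eta_i)>0$. The next lemma is proved in appendix \ref{ap:2}. Its first part says that repeated small deflections can produce any change of polarization.

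\begin{lemma}
\label{lem:rt}
(i) For all $\theta,\theta'\in\OO$, the products $\Pi_{\eta_0}\Pi_{\eta_1}\cdots\Pi_{\eta_r}$ along chains from $\theta$ to $\theta'$ span $\Hom(\theta'^\perp,\theta^\perp)$.\\
(ii) We have $\gamma_\infty>0$, $\Sigma(\theta)\ge c\,\Pi_\theta$ and $\Sigma(\theta)\ge\gamma_\infty\mu(\theta)\Pi_\theta$.
\end{lemma}

\smallskip
Let $m=h\sum_j\delta_{\theta_j}/\mu_j^\delta$. We call a choice of $\delta\to0$ along the sequence \emph{admissible} if $m\to d\theta$ weakly, and if the $m$-mass of sets of $O(L_1+L_2)$ indices tends to zero uniformly. By a diagonal argument, there is an admissible choice that tends to zero so slowly that
\begin{equation}
\delta^{-2}M^{-1/2}\to0 . \label{eq:slow}
\end{equation}
Under (\ref{eq:cut}) the choice $\delta=0$ is also admissible. Indeed, H\"older's inequality bounds the mass of any $s$ indices by $C(hs)^{1/3}$, which controls both the small sets and the modes near $\mu=0$.

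\begin{lemma}
\label{lem:mean}
Let $\delta$ be admissible, $X=X^\delta$ and $0<g<\gamma_\infty$. In large waveguides $\EE X^2\ge gI$, and $\cE_X(P)\ge g\|P\|^2$ for all block diagonal $P$ of zero trace. Moreover, (\ref{eq:cut}) implies $\limsup\gamma_P\le\gamma_\infty$.
\end{lemma}

\begin{proof}
Sum the formula of Lemma \ref{lem:cov} over $l$. The exceptional indices have vanishing mass and the kernels are uniformly continuous. So the block diagonal matrix $\EE X^2$ satisfies, uniformly in $j$,
\begin{equation}
\mu_j^\delta\,(\EE X^2)_{jj}=\Pi_j[\Sigma(\theta_j)+o(1)]\Pi_j . \label{eq:C}
\end{equation}
Lemma \ref{lem:rt} gives
\[
B(\theta):=\Sigma(\theta)-g\mu(\theta)\Pi_\theta\ge(1-g/\gamma_\infty)\,c\,\Pi_\theta .
\]
Together with $0\le\mu_j^\delta-\mu_j\le\delta$, this proves the first claim.

For the second claim it suffices to consider Hermitian $P$, for which $\cE_X(P)=\EE\tr(X^2P^2)-\EE\tr(XPXP)$. Set $P(\theta_j)=P_j$. By (\ref{eq:C}) and Lemma \ref{lem:cov},
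\begin{equation}
h\,\cE_X(P)=\int\tr(\Sigma P^2)\,dm-\mathcal I(P\,dm)+o(1)\int\|P\|^2dm, \label{eq:form}
\end{equation}
where the irregular pairs are estimated with $2\|P_j\|\|P_l\|\le\|P_j\|^2+\|P_l\|^2$. Also,
\[
h\|P\|^2=\int\max(\mu,\delta)\|P\|^2dm,\qquad h\tr P=\int\max(\mu,\delta)\tr P\,dm .
\]
Suppose that the claim fails along a subsequence, for matrices normalized by $\int\|P\|^2dm=1$. Then
\begin{equation}
\int\tr(BP^2)\,dm\le\mathcal I(P\,dm)+o(1). \label{eq:contra}
\end{equation}
Along a further subsequence $P\,dm$ converges weakly. By the Cauchy--Schwarz inequality the limit is $P_\infty d\theta$ for a field $P_\infty$, and $\int\mu\tr P_\infty d\theta=0$. The right side of (\ref{eq:contra}) tends to $\mathcal I(P_\infty d\theta)$. The left side is bounded away from zero, so $P_\infty\ne0$. Its lower limit is at least $\int\tr(BP_\infty^2)d\theta$, as follows by integrating $\tr[B(P-\varphi)^2]\ge0$ for continuous fields $\varphi$ approximating $P_\infty$. Thus $\cE_\infty(P_\infty)\le g\int\mu\|P_\infty\|^2d\theta$, contrary to $g<\gamma_\infty$.

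Finally, assume (\ref{eq:cut}) and take $\delta=0$. Continuous fields are dense, so one of them, $\varphi$, satisfies the constraints in $\gamma_\infty$ and nearly attains the infimum. Let $P_j=\Pi_j\varphi(\theta_j)\Pi_j-a\Pi_j$, where $a=o(1)$ makes the trace zero. Then $h\|P\|^2\to1$ and, by (\ref{eq:form}), $h\cE_{X^0}(P)\to\cE_\infty(\varphi)$. The diagonal blocks of $W$ add at most $C\sum_j(h/\mu_j)^2$ to $h\cE_W(P)$. This tends to zero, because $m$ has bounded mass and vanishing atoms.
\end{proof}

\subsection{The moments of fixed order}
The next lemma passes from level one to level $n$. The idea is that the $2n$ factors of a tensor interact appreciably only in pairs that are alone in a mode.

\begin{lemma}
\label{lem:fixed}
Let $X=X^\delta$ and $0<g\le b$. Suppose that $\EE\|X_{jl}\|^2\le b/M$ for all $j,l$, that $\EE X^2\ge gI$, and that $\cE_X(P)\ge g\|P\|^2$ for block diagonal $P$ of zero trace. Then every traceless $f\in\cH^{\otimes n}\otimes\overline\cH^{\otimes n}$ satisfies
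\[
\cE_X(f)\ge\big(ng-7bn^{5/2}M^{-1/2}\big)\|f\|^2 .
\]
\end{lemma}

\begin{proof}
Identify $\cH\otimes\overline\cH$ with $\End(\cH)$, and let
\[
\Gamma=\EE X^2,\qquad \Phi(P)=\EE[XPX]-g(\tr P)I/M .
\]
The self-adjoint map $\Phi$ annihilates the off-diagonal blocks and has block diagonal values. Its components $\Phi_{jl}:\End(\cH_l)\to\End(\cH_j)$ have norm at most $3b/M$. We have
\begin{equation}
\tfrac12(\Gamma\otimes I+I\otimes\overline\Gamma)-\Phi\ge g, \label{eq:pair}
\end{equation}
as one checks on three invariant subspaces: the matrices with zero diagonal blocks, the block diagonal matrices of zero trace, and the multiples of $I$.

On tensors, $\hat X$ is the sum of $X$ acting on each factor $\cH$ and $-\overline X$ acting on each factor $\overline\cH$. Expand $\frac12\EE\hat X^2$. Two factors of the same kind contribute $\EE[X\otimes X]$ or its conjugate. This operator maps $\cH_j\otimes\cH_l$ to $\cH_l\otimes\cH_j$ and has norm at most $b/M$. The second term of $\Phi$ vanishes on traceless tensors. Therefore
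\[
\cE_X(f)\ge\Big\langle f,\Big(\frac12\sum_{a=1}^{2n}\Gamma_a-\sum_{a\le n<a'}\Phi^{aa'}\Big)f\Big\rangle-\frac{n^2b}{M}\|f\|^2 ,
\]
where $\Gamma_a$ is $\Gamma$ or $\overline\Gamma$ acting on factor $a$, and $\Phi^{aa'}$ is $\Phi$ acting on factors $a,a'$.

Decompose the tensor space according to the mode indices of its $2n$ factors. Call a pair $a\le n<a'$ \emph{isolated} if its two factors have the same index and no other factor has this index. Let $E^{aa'}$ be the projection on the configurations where this holds. Fix the indices of the other factors. Then $\Phi^{aa'}-E^{aa'}\Phi^{aa'}E^{aa'}$ retains only the components $\Phi_{jl}$ with $j$ or $l$ among these indices. There are at most $4nM$ of them, so its norm is at most $6b(n/M)^{1/2}$. It remains to show that
\[
S=\frac12\sum_a\Gamma_a-\sum_{a\le n<a'}E^{aa'}\Phi^{aa'}E^{aa'}\ge ng .
\]
Each $\Gamma_a$ preserves the indices. Each term of the second sum moves an isolated pair to an index that no other factor has. So $S$ preserves the set of isolated pairs. On the subspace where this is a given set of $s$ pairs, necessarily disjoint, each pair contributes at least $g$ to the quadratic form, by (\ref{eq:pair}). Each of the other $2n-2s$ factors contributes at least $g/2$. The total is $ng$.
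\end{proof}

\subsection{The moments of high order}
Lemma \ref{lem:fixed} gives nothing when $n$ is large compared with a power of $M$. We cannot compare $W$ directly with $G_o$, because the covariance (\ref{eq:cov}) of a $2\times2$ block has rank at most three, and many blocks may vanish. We recover the missing directions with commutators.

\begin{lemma}
\label{lem:kohn}
Let $X,Y\preceq bG_o$ be independent, centered Gaussian Hermitian matrices, and $V=i[X,Y]$. There is a constant $C$ depending only on $b$ such that $V\preceq CG_o$ and
\[
\cE_V(f)\le C\Lambda\,[1+\cE_X(f)]^{1/2}\,[1+\cE_Y(f)]^{1/2}
\]
for every unit vector $f$ in an irreducible representation.
\end{lemma}

\begin{proof}
We have $\tr(T[X,Y])=\tr([T,X]Y)$ and $\|[T,X]\|\le2\|X\|_\op\|T\|$. So, conditionally on $X$,
\begin{equation}
V\preceq2b\|X\|_\op G_o,\qquad i[X,V]\preceq4b\|X\|_\op^2G_o . \label{eq:cond}
\end{equation}
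Averaging the first relation gives $V\preceq CG_o$. Next, $\hat V=i[\hat X,\hat Y]$ and the three operators are self-adjoint, so
\begin{equation}
\|\hat Vf\|^2\le\|\hat X\hat Vf\|\,\|\hat Yf\|+\|\hat Y\hat Vf\|\,\|\hat Xf\| . \label{eq:ibp}
\end{equation}
Write $\hat X\hat Vf=\hat V\hat Xf+[\hat X,\hat V]f$ and average first over $Y$. By (\ref{eq:cond}) and $\EE\hat G_o^2=\Lambda^2$,
\[
\EE\|\hat X\hat Vf\|^2\le C\Lambda^2\,\EE\big[\|X\|_\op^2\|\hat Xf\|^2+\|X\|_\op^4\big]\le C\Lambda^2[1+\cE_X(f)] .
\]
The last step uses $\EE\|X\|^4_\op\le C$ and the Gaussian bound $\EE\|\hat Xf\|^4\le3(\EE\|\hat Xf\|^2)^2$. The same estimate holds with $X$ and $Y$ exchanged. The lemma follows from (\ref{eq:ibp}) and the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}
\label{lem:high}
There are $c,\alpha>0$ such that in large waveguides $1+\gamma_n\ge cn^\alpha$ for all $n\ge1$.
\end{lemma}

\begin{proof}
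Let $X=X^\delta$ with $\delta=1$. Then $X\preceq W$, and $X\preceq CG_o$ by Lemma \ref{lem:cov}. Set $Y_1=X$. Let $Y_{r+1}$ be Gaussian with the covariance of $i[X,Y_r]$, where in each commutator the two matrices are taken independent. Let $G$ be $G_o$ with its diagonal blocks removed, and let $Y$ be Gaussian with the covariance of $i[X,G]$. All these laws are invariant under conjugation by unitary matrices that are scalar on each $\cH_j$. So in each of these matrices the off-diagonal blocks are uncorrelated with each other and with the diagonal part. The sums below have independent terms.

\textit{Step 1: the off-diagonal blocks.} We show that for some $r_o$ depending only on $k$ and $\cR$,
\begin{equation}
G\preceq C(Y_2+\dots+Y_{r_o}). \label{eq:off}
\end{equation}
Let $j\ne l$ and $T\in\Hom(\cH_l,\cH_j)$. For $j'\ne j,l$, the block $X_{jj'}$ occurs in $[X,Y_r]_{jl}$ only in the term $X_{jj'}(Y_r)_{j'l}$, which is therefore uncorrelated with all the other terms. Hence
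\[
\EE|\tr(T^\star(Y_{r+1})_{jl})|^2\ge\sum_{j'\ne j,l}\EE|\tr(T^\star X_{jj'}(Y_r)_{j'l})|^2 .
\]
By induction, $\EE|\tr(T^\star(Y_r)_{jl})|^2$ is at least the sum, over paths of $r$ steps from $j$ to $l$ with distinct vertices, of the same expression for the product of independent blocks of $X$ along the path. For $r\ge2$, keep the paths with regular steps and interior vertices of multiplicity two. This discards $o(N^{r-1})$ paths. Apply Lemma \ref{lem:cov} to each factor and keep only $\sigma=(1,1)$. The result is a Riemann sum, and uniformly in $j,l$,
\[
\EE|\tr(T^\star(Y_r)_{jl})|^2\ge h\big[Q_r(\theta_j,\theta_l,T)-o(1)\|T\|^2\big],
\]
where
\[
Q_r(\eta_0,\eta_r,T)=\int_{\OO^{r-1}}|\tr(T^\star\Pi_{\eta_0}\cdots\Pi_{\eta_r})|^2\prod_{i=1}^r\rho(\eta_{i-1},\eta_i)\prod_{i=1}^{r-1}\mu(\eta_i)\,d\eta_i .
\]
The $Q_r$ are continuous on the compact set of $(\theta,\theta',T)$ with $T=\Pi_\theta T\Pi_{\theta'}$ and $\|T\|=1$. At each point one of them is positive, by Lemma \ref{lem:rt}(i). So a finite sum $Q_2+\dots+Q_{r_o}$ has a positive minimum. Since $hM\to\pi/2$, this proves (\ref{eq:off}).

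\textit{Step 2: the diagonal blocks.} Let $T$ be Hermitian and block diagonal, with zero trace. The Jacobi identity
\[
[[X,Y_r],T]=[X,[Y_r,T]]-[Y_r,[X,T]],
\]
independence, and the bounds on the operator norms give inductively $\cE_{Y_r}(T)\le C\cE_X(T)$ for $r\le r_o$. By (\ref{eq:off}), $\cE_G(T)\le C\cE_X(T)$. Diagonalizing the blocks of $T$, which have size at most two, we find $\EE\|[G,T]\|^2\ge(2-4/M)\|T\|^2$. Since $[T,X]$ has zero diagonal blocks,
\[
\EE[\tr(TY)]^2=M^{-1}\EE\|[T,X]\|^2\ge c\|T\|^2/M .
\]
Therefore $G_o-(\tr G_o)I/M\preceq C(G+Y)$. The scalars act trivially, so for a unit vector $f$ in an irreducible representation,
\begin{equation}
\Lambda^2\le C[\cE_G(f)+\cE_Y(f)] . \label{eq:full}
\end{equation}

\textit{Step 3: iteration.} Let $f$ have level $n\ge1$, so that $\Lambda\ge1$, and let $\tau_r=1+\cE_{Y_r}(f)$. Lemma \ref{lem:kohn} gives $\tau_{r+1}\le C\Lambda(\tau_1\tau_r)^{1/2}$, and so $\tau_r\le C\Lambda^{2-2^{2-r}}\tau_1$ for $r\le r_o$. By (\ref{eq:off}), and then Lemma \ref{lem:kohn} for $X$ and $G$,
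\[
1+\cE_G(f)\le C\Lambda^{2-2^{2-r_o}}\tau_1,\qquad \cE_Y(f)\le C\Lambda^{2-2^{1-r_o}}\tau_1 .
\]
Substituting in (\ref{eq:full}) and using (\ref{eq:cas}), we obtain
\[
1+\cE_W(f)\ge\tau_1\ge c\Lambda^{2^{1-r_o}}\ge cn^\alpha,\qquad\alpha=2^{-r_o},
\]
which is the claim.
\end{proof}

\medskip\noindent\textbf{Proof of Theorem \ref{thm:2}:}
The positivity of $\gamma_\infty$ is in Lemma \ref{lem:rt}.

\textit{Item (i).} Take an admissible $\delta$ satisfying (\ref{eq:slow}), and $0<g<\gamma_\infty$. By Lemmas \ref{lem:cov} and \ref{lem:mean}, Lemma \ref{lem:fixed} applies with $b=C\delta^{-2}$. Since $X^\delta\preceq W$, it gives $\liminf\gamma_n\ge ng$, and we let $g\to\gamma_\infty$. Lemma \ref{lem:high} gives $\gamma_n\ge cn^\alpha/2$ for all $n$ above a fixed integer. The finitely many other levels are covered by the bound just proved.

\textit{Item (ii).} We have $\gamma_1\le\gamma_P$, so item (i) and Lemma \ref{lem:mean} show that both tend to $\gamma_\infty$. It remains to prove
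\begin{equation}
(1-n^2/M)\,\gamma_n\le n\gamma_1 . \label{eq:upper}
\end{equation}
Let $P$ be a Hermitian minimizer for $\gamma_1$, of unit norm, and let $f=P^{\otimes n}$. For any Hermitian $X$ we have $\tr(P[X,P])=0$. The $n$ terms of $\hat Xf$ are thus orthogonal, and $\|\hat Xf\|^2=n\|[X,P]\|^2$. In particular, $\cE_W(f)=n\gamma_1$ and $\EE\|\hat G_of\|^2=2n$. Let $s$ be the squared norm of the component of $f$ of level $n$. The other components have lower level, so (\ref{eq:cas}) gives
\[
2n\le2ns+2(n-1)(1-s)+2n^2/M ,
\]
that is, $s\ge1-n^2/M$. The form $\cE_W$ is a sum over the irreducible components, so $s\gamma_n\le n\gamma_1$. This proves (\ref{eq:upper}).

\textit{Item (iii).} Choose $n_o$ with $cn_o^\alpha\ge2\gamma_\infty$. Use the uniform bound in item (i) for $n\ge n_o$, and the lower limits for $2\le n<n_o$. This gives
\[
\liminf\ \inf_{n\ge2}\gamma_n\ge2\gamma_\infty ,
\]
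whereas $\gamma_1\to\gamma_\infty>0$. The Haar average in (\ref{eq:main}) is the projection on the level zero components, so (\ref{eq:main}) follows from (\ref{eq:decay}). The constant is optimal because level one occurs for every $n$. $\Box$

\section{Summary}
\label{sect:summary}
Equipartition of electromagnetic energy in a random rectangular waveguide is equivalent to irreducibility of the mode coupling. In a homogeneous medium this means that an explicit graph is connected. At nonresonant frequencies, equipartition of the mean powers forces the whole propagator to become Haar distributed, up to a phase. In large waveguides the second moments are the slowest to equilibrate, and the rates of all orders are determined in the limit by one radiative transfer constant.

Like the results of \cite{AB}, these statements concern the limit diffusion in the forward scattering approximation. The limit $\epsilon\to0$ is taken before the cross-section grows. The size beyond which Theorem \ref{thm:2}(iii) holds comes from compactness arguments and is not explicit. We do not know whether the identity of the gaps holds in every waveguide.

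\appendix
\section{The coupling coefficients}
\label{ap:1}
We derive (\ref{eq:sde}) and (\ref{eq:cov}) from \cite{AB}. Write $\theta_j=(u_1,u_2,\mu_j)$ and $u=(u_1^2+u_2^2)^{1/2}$. The TE and TM amplitudes are the coordinates in the orthonormal basis
\[
a_j^{(1)}=(u_2,-u_1,0)/u,\qquad a_j^{(2)}=(\mu_ju_1,\mu_ju_2,-u^2)/u
\]
of $\cH_j$, where the second vector is omitted if $\mM_j=1$. The normalized transverse profiles $\varphi_j^{(s)}$ of \cite{AB} satisfy
\begin{equation}
D_ja_j^{(1)}=\big(\varphi_j^{(1)},0\big),\qquad D_ja_j^{(2)}=\big(\mu_j\varphi_j^{(2)},k^{-1}\nabla\cdot\varphi_j^{(2)}\big). \label{eq:prof}
\end{equation}
Fix $(j,s)$ and $(l,s')$. Let $w=\mu_j^{-1/2}$ for $s=1$ and $w=\mu_j^{1/2}$ for $s=2$, and define $w'$ likewise from $(l,s')$. Let
\[
\Psi(z)=\int_\Omega\nu\,\varphi_j^{(s)}\cdot\varphi_l^{(s')}d\bx,\qquad
\Theta(z)=\int_\Omega\nu\,(\nabla\cdot\varphi_j^{(s)})(\nabla\cdot\varphi_l^{(s')})\,d\bx .
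\]
The leading forward coupling coefficient in \cite[appendix A]{AB} is
\[
M_{AA,jl}^{(ss')}=\frac12\Big[\frac{w'}{w}(\partial_z+i\beta_l)\Psi+\frac{i\Theta}{kww'}+\frac{i\lambda_j\delta_{s1}ww'}{k}\Psi\Big].
\]
Since $\beta_j/w+\lambda_j\delta_{s1}w/k=kw$, we obtain
\begin{equation}
M_{AA,jl}^{(ss')}e^{i(\beta_l-\beta_j)z}=iH_{jl}^{(ss')}e^{i(\beta_l-\beta_j)z}+\partial_z\Big[\frac{w'}{2w}\Psi e^{i(\beta_l-\beta_j)z}\Big], \label{eq:cob}
\end{equation}
with $H_{jl}^{(ss')}=\frac12[kww'\Psi+\Theta/(kww')]$. By (\ref{eq:prof}), these are the entries of the Hermitian matrix with blocks
\[
H_{jl}(z)=\frac{k}{2\sqrt{\mu_j\mu_l}}\int_\Omega\nu(\bx,z)\,\Pi_jD_j(\bx)D_l(\bx)\Pi_l\,d\bx .
\]

The generator in \cite[Lemma 6.1]{AB} is that of a linear It\^o equation with a block diagonal drift ${\bf Q}$. Its noise covariance is the limit as $t\to\infty$ of the covariance of $t^{-1/2}$ times the integral of (\ref{eq:cob}) over $(0,t)$. The last term in (\ref{eq:cob}) is the derivative of a bounded function and does not contribute. So the noise is $iW(Z)$, with $W$ Hermitian and satisfying (\ref{eq:cov}). The blocks $W_{jl}$ and $W_{j'l'}$ are uncorrelated unless $\beta_j-\beta_l=\beta_{j'}-\beta_{l'}$, which gives independence and circularity in the nonresonant case. The conservation of energy in \cite[Lemma 7.1]{AB} reads ${\bf Q}+{\bf Q}^\star=-\EE W^2$. Thus ${\bf Q}=iK-\frac12\EE W^2$ with $K$ Hermitian and block diagonal, and the It\^o equation is (\ref{eq:sde}).

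\section{Proof of Lemma \ref{lem:rt}}
\label{ap:2}
\textit{Item (i).} Since $\hat\cR(0)>0$, the kernel $\rho$ is positive near the diagonal. The span of the products along chains from $\theta$ to itself is an algebra. It contains $\Pi_\theta$ and
\[
\Pi_\theta\Pi_\eta\Pi_\theta=\Pi_\theta-vv^T,\qquad v=\Pi_\theta\eta,
\]
for all $\eta\in\OO$ near $\theta$. These $v$ fill a set with interior in the real plane orthogonal to $\theta$. Two of them are neither parallel nor orthogonal, so the algebra is $\End(\theta^\perp)$. A chain from $\theta$ to $\theta'$ with small steps gives an invertible element of $\Hom(\theta'^\perp,\theta^\perp)$. Multiplying it on the left by the algebra gives all elements.

\textit{Item (ii).} The matrix $\Sigma(\theta)$ is continuous, and the contribution of $\sigma=(1,1)$ and $\theta'$ near $\theta$ is positive definite on $\theta^\perp$. So $\Sigma\ge c\Pi_\theta$. The operator of the form $\cE_\infty$ is the invertible multiplication $P\mapsto(\Sigma P+P\Sigma)/2$, minus an integral operator with continuous kernel. Hence its null space consists of continuous fields, and by the Fredholm alternative the form is coercive on the orthogonal complement.

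A null field satisfies $P(\theta)\Pi_\theta\Pi_\eta=\Pi_\theta\Pi_\eta P(\eta)$ whenever $\rho(\theta,\eta)>0$. By item (i), $P(\theta)T=TP(\theta')$ for all $T\in\Hom(\theta'^\perp,\theta^\perp)$, so $P$ is a constant multiple of $\Pi_\theta$. For a field with $\int\mu\tr P\,d\theta=0$ we conclude that
\[
\cE_\infty(P)\ge c\inf_a\int\|P-a\Pi_\theta\|^2d\theta\ge c\inf_a\int\mu\|P-a\Pi_\theta\|^2d\theta=c\int\mu\|P\|^2d\theta .
\]
Thus $\gamma_\infty>0$.

For the last inequality, test the definition of $\gamma_\infty$ with $P=\phi\,vv^\star$. Here $v(\eta)\in\eta^\perp$ is a continuous unit vector, and $\phi$ is real and supported near $\theta$, with $\int\phi^2=1$ and $\int\mu\phi=0$. As the support shrinks, $|\mathcal I(P\,d\theta)|\le C(\int|\phi|)^2\to0$. In the limit, $v^\star\Sigma(\theta)v\ge\gamma_\infty\mu(\theta)$. $\Box$

\section{Media with a long correlation length}
\label{ap:3}
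We prove Corollary \ref{cor:2}. Here constants depend only on $q$. Let $t=1/(k\ell)$, and extend the fields to the upper hemisphere $S_+$ by $P(J_\sigma\theta)=J_\sigma P(\theta)J_\sigma$. Then
\[
\ell\,\cE_\infty(P)=\frac{1}{128\pi^2t^4}\iint_{S_+\times S_+}q\Big(\frac{|\theta-\theta'|}{t}\Big)\|P(\theta)\Pi_{\theta'}-\Pi_\theta P(\theta')\|^2d\theta\,d\theta' .
\]
The test field $(\mu-2/3)\Pi_\theta$ gives $\ell\gamma_\infty\le C\int s^3q(s)ds$.

Suppose that $\ell\gamma_\infty\to0$ along a sequence $t\to0$. There are then fields $P_t$ of unit norm in $L^2(S_+)$, with $\int\mu\tr P_t\,d\theta=0$ and $\ell\cE_\infty(P_t)\to0$. We have
\[
\|P(\theta)-P(\theta')\|\le\|P(\theta)\Pi_{\theta'}-\Pi_\theta P(\theta')\|+C|\theta-\theta'|\big(\|P(\theta)\|+\|P(\theta')\|\big).
\]
Use the stereographic coordinate $y$ in the unit disk. Since $q(0)>0$, for some $a>0$
\[
t^{-4}\iint_{|y-y'|<at}\|P_t(y)-P_t(y')\|^2dy\,dy'\le C .
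\]
A sequence bounded in $L^2$ of a bounded Lipschitz planar domain that satisfies this estimate is relatively compact in $L^2$ \cite[Theorem 1.2]{Po}. Let $P$ be a limit point. It has unit norm.

The quotients $t^{-1}[P_t(y)\Pi(y+tv)-\Pi(y)P_t(y+tv)]$ tend to zero in $L^2_{\rm loc}$ as functions of $y$ and $|v|<a$. In the sense of distributions they tend to $P(v\cdot\nabla\Pi)-\Pi(v\cdot\nabla P)$. Multiplying on the right by $\Pi$ and using $\Pi(\nabla\Pi)\Pi=0$, we get $\Pi(\nabla P)\Pi=0$. So $P$ is parallel for the Levi-Civita connection of the sphere. Parallel transport around loops gives all rotations of the tangent plane, and $P$ commutes with them. It is therefore a constant linear combination of $\Pi_\theta$ and the map $v\mapsto i\theta\times v$. The second map changes sign under a wall reflection, so its coefficient is zero. The trace condition then gives $P=0$, a contradiction. Hence $c\le\ell\gamma_\infty\le C$ for small $t$.

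Similarly, $\Sigma(\theta)=\int_{S_+}\rho(\theta,\theta')\Pi_\theta\Pi_{\theta'}\Pi_\theta\,d\theta'$ lies between $ck^2\ell\,\Pi_\theta$ and $Ck^2\ell\,\Pi_\theta$. Under (\ref{eq:cut}), formula (\ref{eq:C}) holds with $\delta=0$ and with $W$ in place of $X$, because the diagonal block adds $O(h/\mu_j)=o(1)$. So $\cS_j$ is comparable to $\mu_j/(k^2\ell)$. Since $\mu_1\to1$ and $\gamma_1\to\gamma_\infty$, the corollary follows. $\Box$

\end{document}
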